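\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[]{The exact degeneracy of Laplace invariants and the integrals of hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-index family of Laplace invariants is introduced. It is uniquely defined for every hyperbolic system $u_{xy}=F(x,y,u,u_x,u_y)$, and its ranks are proved to give the exact number of integrals of each order. It follows that an Euler--Lagrange system with a complete set of integrals along one characteristic is Darboux integrable, and that the orders of its integrals along the two characteristics have equal sums. No other relation between these orders holds.
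\end{abstract}

\maketitle

Laplace's cascade method attaches a sequence of invariants to a scalar linear equation
\[ u_{xy} = a(x,y) u_x + b(x,y) u_y + c(x,y) u \]
and solves the equation when one of them is zero. The same invariants, computed for the linearization, control the integrals of a nonlinear scalar equation
\begin{equation}\label{hyp}
u_{xy} = F(x,y,u,u_x,u_y).
\end{equation}
Such an equation is Darboux integrable exactly when its invariants terminate in both directions \cite{AK,AJ,SZh}.

If \eqref{hyp} is a system, the invariants become matrices. Startsev \cite{St} proved that an integral forces one of these matrices to be singular. This condition is only necessary, and the sequence of invariants ceases to be well defined at the very step where the condition is met. The aim of this note is to replace it with an exact formula that holds for all systems. We define invariants with two indices, show that their ranks count the integrals (Theorem~1), and obtain a termination criterion (Theorem~2). For Euler--Lagrange systems, one family of invariants counts the integrals along both characteristics. This allows us to find all relations between the numbers of these integrals and, for complete sets, between their orders (Theorems~3 and~4).

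From now on $u$ and $F$ are $n$-dimensional columns, and $F$ is analytic in a connected open set. Once mixed derivatives are removed by means of \eqref{hyp}, the remaining variables are $x$, $y$, $u_0=u$, $u_i=\partial^i u/\partial x^i$ and $\bar u_i=\partial^i u/\partial y^i$. We write $D_x$, $D_y$ for the total derivatives on solutions and $E$ for the identity matrix. Consider the polynomials in $u_i$, $\bar u_i$, $i\ge 2$, whose coefficients are analytic in the domain of $F$, and let $K$ be their field of fractions. Ranks and dimensions are taken over $K$, so they equal their values at generic points. Integrals need only be defined and analytic locally. A bar marks the counterpart of an object under the interchange of $x$ and $y$.

Put $a=F_{u_x}$, $b=F_{u_y}$, $c=F_u$, $\nabla_x=D_x-b$ and $\nabla_y=D_y-a$. The linearization of \eqref{hyp} is
\begin{equation}\label{lop}
L=D_xD_y-aD_x-bD_y-c=\nabla_y\circ\nabla_x-H_0=\nabla_x\circ\nabla_y-\bar H_0,
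\end{equation}
where $H_0=c+ab-D_y(b)$. Starting from $b_0=b$, the classical invariants $H_i$ are found from
\begin{equation}\label{cls}
(D_x-b_i)\circ H_{i-1}=H_{i-1}(D_x-b_{i-1}),\qquad H_i=H_{i-1}+[\nabla_y,D_x-b_i].
\end{equation}
The first equation has a unique solution $b_i$ only if $\det H_{i-1}\neq 0$. Let $\equiv$ denote equality modulo operators $S\circ L$, where $S$ is a differential operator. As in \cite{St}, induction on $i$ shows that the operators $B_{-1}=E$, $B_i=(D_x-b_i)\circ B_{i-1}$ satisfy
\begin{equation}\label{dbi}
D_y\circ B_i\equiv aB_i+H_iB_{i-1},\qquad i\ge 0.
\end{equation}

\medskip
{\bf Definition 1.} An \emph{$x$-integral of order $k$} is a function $w(x,y,u,\dots,u_k)$ with $D_y(w)=0$ whose \emph{separant}, the row $w_{u_k}$, is not zero. Integrals are \emph{essentially independent} if their separants are linearly independent. We denote by $m_k$ the largest number of essentially independent $x$-integrals of order at most $k$. The system has a \emph{complete set} of $x$-integrals if $m_k=n$ for some $k$. The \emph{orders} $k_1\le\dots\le k_n$ of this set are then defined by $m_k=\#\{i: k_i\le k\}$. The system is \emph{Darboux integrable} if it has complete sets of both $x$- and $y$-integrals.
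\medskip

There are no integrals of order $0$, and $D_x(w)$ is an integral with the same separant as $w$. So $m_k$ is also the largest rank of a set of rows $w_{u_k}$, where $w$ runs over integrals of order at most $k$.

To avoid solving \eqref{cls}, we invert $L$. Consider formal series $\Psi=\sum_{i\le p,\,j\le q}\psi_{ij}D_x^iD_y^j$ with matrix coefficients over $K$, multiplied by the Leibniz rule. Their formal adjoint is $\Psi^\dagger=\sum(-1)^{i+j}D_x^iD_y^j\circ\psi_{ij}^\top$. We omit the sign $\circ$ in products of series. Among these series, $L$ has the two-sided inverse
\[ L^{-1}=D_x^{-1}D_y^{-1}\sum_{i\ge 0}\left(aD_y^{-1}+bD_x^{-1}+cD_x^{-1}D_y^{-1}\right)^i . \]
Put $\res\Psi=\psi_{-1,-1}$. The series $D_x^iD_y^j\circ\beta$ contains $D_x^{-1}D_y^{-1}$ only when $i=j=-1$. Hence, for matrices $\alpha$ and $\beta$,
\begin{equation}\label{res}
\begin{gathered}
\res(\alpha\Psi\beta)=\alpha(\res\Psi)\beta,\qquad \res(\Psi^\dagger)=(\res\Psi)^\top,\\
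\res(D_y\Psi)=D_y(\res\Psi)+\res(\Psi D_y).
\end{gathered}
\end{equation}

Let $\cP_k$ be the space of operators $P=\sum_{i=0}^k\nu_iD_x^i$ with rows $\nu_i\in K^n$. Let $\cQ_j$ be the space of operators $Q=\sum_{i=0}^jD_y^i\circ\mu_i$ with columns $\mu_i\in K^n$. Put $\cP_{-1}=\cQ_{-1}=0$. By \eqref{res}, the pairing
\[ \langle P,Q\rangle=\res(PL^{-1}Q) \]
is linear in the $\nu_i$ and in the $\mu_i$. Its matrix $G$ consists of the $n\times n$ blocks $G_{ij}=\res(D_x^iL^{-1}D_y^j)$, $i,j\ge0$. Put
\[ \cP_k^j=\{P\in\cP_k:\langle P,\cQ_{j-1}\rangle=0\},\qquad \cQ_j^k=\{Q\in\cQ_j:\langle\cP_{k-1},Q\rangle=0\}. \]
Let $\Lambda_{kj}$ be the space of the coefficients $\nu_k$ of all $P\in\cP_k^j$, and $M_{kj}$ the space of the coefficients $\mu_j$ of all $Q\in\cQ_j^k$. For such $P$ and $Q$ we have $\langle P,Q\rangle=0$ whenever $\nu_k=0$ or $\mu_j=0$. Thus $\langle P,Q\rangle$ depends only on $\nu_k$ and $\mu_j$.

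\medskip
{\bf Definition 2.} The bilinear form $X_{kj}(\nu_k,\mu_j)=\langle P,Q\rangle$ on $\Lambda_{kj}\times M_{kj}$ is called the \emph{Laplace $x$-invariant with indices $k,j$}. Its rank is denoted by $\rho_{kj}$.
\medskip

The definition involves no choices and no conditions on the system, and each $X_{kj}$ is computed by finitely many differentiations and linear algebra. A point change of $u$ replaces $L$ with $g^{-1}Lg$ for a matrix $g$, and $X_{kj}(\nu,\mu)$ with $X_{kj}(\nu g^{-1},g\mu)$.

We need one more piece of notation. Dividing $P\in\cP_k$ by $\nabla_x$, write $P=S\circ\nabla_x+\varphi(P)$, where $S\in\cP_{k-1}$ and $\varphi(P)$ is a row. Since $\nabla_x\circ D_y=L+aD_x+c$, we have
\begin{equation}\label{del}
D_y\circ P=\delta P+\varphi(P)\nabla_y+S\circ L,
\end{equation}
where $\delta P=\sum D_y(\nu_i)D_x^i+S\circ(aD_x+c)+\varphi(P)a$ belongs to $\cP_k$. Every nonzero left multiple of $L$ contains a mixed derivative, so $\delta P$ and $\varphi(P)$ are determined by $D_y\circ P\equiv\delta P+\varphi(P)\nabla_y$.

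\medskip
{\bf Lemma.} {\it
{\rm (a)} The left and right kernels of $X_{kj}$ are $\Lambda_{k,j+1}$ and $M_{k+1,j}$. The matrix $(G_{il})_{i\le k,\,l\le j}$ has rank $\sum_{i\le k,\,l\le j}\rho_{il}$. Also, $\rho_{00}=n$ and $\rho_{k0}=\rho_{0k}=0$ for $k\ge1$.

{\rm (b)} We have $\cP_k^1=\cP_k\cap\ker\varphi$ and $\cP_k^{j+1}=\{P\in\cP_k^j:\delta P\in\cP_k^j\}$ for $j\ge1$. The space $T_k=\bigcap_j\cP_k^j$ is the largest $\delta$-invariant subspace of $\cP_k^1$, and $T_k=\cP_k^{nk+1}$.

{\rm (c)} Let $\det H_i\ne0$ for all $i<r$. Then for $1\le k\le r+1$ the form $X_{kk}$ is defined on all rows and columns, and its matrix is $H_{k-1}\cdots H_1H_0$.}

\begin{proof}
(a) Clearly $\Lambda_{k,j+1}$ lies in the left kernel. Conversely, let $P\in\cP_k^j$ be orthogonal to $\cQ_j^k$. Since $\cQ_j^k$ is the annihilator of $\cP_{k-1}$ in $\cQ_j$, the functional $\langle P,\cdot\rangle$ agrees on $\cQ_j$ with $\langle P',\cdot\rangle$ for some $P'\in\cP_{k-1}$. Then $P-P'$ lies in $\cP_k^{j+1}$ and has the same coefficient $\nu_k$ as $P$. The right kernel is treated in the same way. As $\Lambda_{k0}$ contains all rows, we get
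\begin{equation}\label{dim}
\dim\Lambda_{k,j+1}=n-\sum_{l\le j}\rho_{kl},\qquad \dim\cP_k^{j+1}=\sum_{i\le k}\dim\Lambda_{i,j+1}.
\end{equation}
This gives the rank formula. The last claim follows from $G_{00}=E$.

(b) By \eqref{lop},
\[ \nabla_xL^{-1}=\nabla_y^{-1}+\nabla_y^{-1}H_0L^{-1},\qquad \nabla_yL^{-1}=\nabla_x^{-1}+\nabla_x^{-1}\bar H_0L^{-1}. \]
Let $S\in\cP_{k-1}$. The series $S\nabla_y^{-1}$ has no negative powers of $D_x$, and $S\nabla_y^{-1}H_0L^{-1}$ contains $D_y$ only in powers $\le-2$. Hence $\res(S\nabla_xL^{-1})=0$. In the same way, $\res(\nabla_yL^{-1}Q)=0$ for $Q\in\cQ_j$. The first equality gives $\varphi(P)=\res(PL^{-1})$, which describes $\cP_k^1$. The second, together with \eqref{res} and \eqref{del}, gives
\begin{equation}\label{key}
D_y\langle P,Q\rangle=\langle\delta P,Q\rangle-\langle P,Q\circ D_y\rangle .
\end{equation}
Since $\cQ_j=\cQ_{j-1}+\cQ_{j-1}\circ D_y$ for $j\ge1$, the recursion for $\cP_k^j$ follows. It shows that the chain $\cP_k^1\supset\cP_k^2\supset\dots$ becomes constant as soon as two consecutive terms coincide, and that its limit is the largest $\delta$-invariant subspace. Finally, $\dim\cP_k^1=nk$.

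(c) We apply $\varphi$, $\delta$ and the pairing to matrix operators row by row and column by column. By \eqref{dbi}, $\varphi(B_i)=0$ and $\delta B_i=aB_i+H_iB_{i-1}$ for $0\le i\le r$. So \eqref{key} becomes
\[ \langle B_i,D_y^{j+1}\rangle=-\nabla_y\langle B_i,D_y^j\rangle+H_i\langle B_{i-1},D_y^j\rangle . \]
By induction, $\langle B_{k-1},D_y^j\rangle=0$ for $j<k$ and $\langle B_{k-1},D_y^k\rangle=H_{k-1}\cdots H_0$. Hence $\Lambda_{kk}$ contains all rows. The pairing of $\cP_{k-1}$ with $\cQ_{k-1}$ is block triangular with invertible diagonal blocks, so $M_{kk}$ contains all columns. The formula for $X_{kk}$ follows.
\end{proof}

{\bf Theorem 1.} {\it For every system \eqref{hyp} and every $k\ge1$,
\[ m_k=n-(\rho_{k1}+\rho_{k2}+\dots+\rho_{k,nk}), \]
and $\rho_{kj}=0$ for $j>nk$. Near every generic point there are $x$-integrals of order at most $k$ whose linearizations form a basis of $T_k$.}

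\medskip
This theorem contains the proposition of \cite{St}. Indeed, if $\det H_i\neq0$ for all $i<k$, then $\rho_{kk}=n$ by the Lemma, so there is no $x$-integral of order $k$. The products $H_{k-1}\cdots H_0$ were proposed as generalized invariants by Zhiber and Sokolov \cite{ZhS}. Their ranks were computed for Toda lattices (see \cite{GZh}), and Demskoi and Lee \cite{DL} conjectured a link between such ranks and the number of integrals. However, these products are well defined only under extra conditions on their kernels and images, and the conditions can fail for systems with integrals \cite{ZhSt}. Theorem~1 needs no such conditions. The elements of $T_k$ are the formal integrals of \cite{StF}. The passage from them to genuine integrals below adapts a fact from control theory: the one-forms whose time derivatives never involve the controls constitute an integrable system \cite{AMP}. We prove what we need in full.

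\begin{proof}
By part (b) of the Lemma and \eqref{dim}, $\rho_{kj}=0$ for $j>nk$, and the right-hand side of the formula equals $\dim\Lambda_{k,nk+1}=\dim T_k-\dim T_{k-1}$. It remains to relate $T_k$ to integrals.

Let $z=(u,u_1,\dots,u_k)$, and let $K'\subset K$ consist of the functions independent of all $u_i$ with $i>k$. On $K'$ the derivative $D_y$ acts as the vector field
\[ Y=\partial_y+\sum_{i=0}^kf_i\cdot\partial_{u_i}+\sum_{l\ge1}\bar u_{l+1}\cdot\partial_{\bar u_l},\qquad f_0=\bar u_1,\quad f_i=D_x^{i-1}(F). \]
The $f_i$ depend only on $x$, $y$, $z$ and $\bar u_1$. Put $Z_1=[\partial_{\bar u_1},Y]$ and $Z_{j+1}=[Z_j,Y]$. Each $Z_j$ stands for $n$ vector fields of the form $Z=\sum_{i\le k}\zeta_i\cdot\partial_{u_i}$. Let $\cD_0$ be the $K'$-span of all these fields. For $P\in\cP_k$ put $P(Z)=\sum\nu_i\zeta_i$.

Write $g_*$ for the linearization of a function $g$. The standard identity $D_x\circ g_*\equiv(D_x(g))_*$ (see \cite{St}) and the equality $F_*=D_xD_y-L$ give $D_x^iD_y\equiv(f_i)_*$. Therefore
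\[ D_y\circ P\equiv\sum_iD_y(\nu_i)D_x^i+\sum_i\nu_i(f_i)_* . \]
The components of $[Z,Y]$ are $Z(f_i)-D_y(\zeta_i)$. Comparing with \eqref{del}, we find that $P(Z_1)=\varphi(P)$ and
\[ P([Z,Y])=(\delta P)(Z)-D_y(P(Z))\quad\text{if }\varphi(P)=0. \]
Hence the annihilator of $\cD_0$ is a $\delta$-invariant subspace of $\cP_k^1$. By induction on $j$, every such subspace annihilates all $Z_j$. So $T_k$ is the annihilator of $\cD_0$.

An $x$-integral $w$ of order at most $k$ is annihilated by $Y$ and $\partial_{\bar u_1}$, and therefore by all $Z_j$. At generic points $w_*$ thus lies in $T_k$, and $w_{u_k}$ lies in $\Lambda_{k,nk+1}$. This proves $m_k\le\dim\Lambda_{k,nk+1}$.

For the converse, let $\cD$ be the $K'$-span of $\cD_0$ and all $\partial_{\bar u_l}$, $l\ge1$. Since $[\partial_{\bar u_{l+1}},Y]=\partial_{\bar u_l}$, we have $[\cD,Y]\subset\cD$. The set
\[ \mathcal C=\{Z\in\cD:[Z,\cD]\subset\cD\} \]
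is a $K'$-subspace, and $[\mathcal C,Y]\subset\mathcal C$ by the Jacobi identity. Choose a basis $\Xi_1,\dots,\Xi_q$ of $\cD_0$ in reduced echelon form. Its coefficients involve finitely many variables, so $\partial_{\bar u_l}\in\mathcal C$ for all large $l$. Taking brackets with $Y$ repeatedly, we see that $\mathcal C$ contains all $\partial_{\bar u_l}$ and then all $Z_j$. Thus $\mathcal C=\cD$.

It follows that $[\partial_{\bar u_l},\Xi_\alpha]$ and $[\Xi_\alpha,\Xi_\beta]$ lie in $\cD_0$. Their components in the pivot positions are zero, so these brackets vanish. The $\Xi_\alpha$ are therefore commuting fields on the $(x,y,z)$-space. Near a generic point we can replace $z$ with coordinates $(s,t)$ in which $\Xi_\alpha=\partial/\partial s_\alpha$. Here $t$ has $n(k+1)-q=\dim T_k$ components, and they are annihilated by $\cD$. For $Z\in\cD$ we have $Z(Y(t))=[Z,Y](t)=0$. Hence
\[ D_y(t)=h(x,y,t) \]
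for some function $h$. This is a system of ordinary differential equations in $y$ with parameter $x$. It has $\dim T_k$ local first integrals $w(x,y,t)$ with $\det(\partial w/\partial t)\neq0$. They are $x$-integrals of \eqref{hyp}, their linearizations form a basis of $T_k$, and the rows $w_{u_k}$ span $\Lambda_{k,nk+1}$.
\end{proof}

At the first singular classical invariant, the theorem takes an explicit form. If $\det H_i\neq0$ for $i<r$, then
\begin{equation}\label{kal}
m_{r+1}=n-\rank\left(H_r,\ \nabla_y(H_r),\ \dots,\ \nabla_y^{n-1}(H_r)\right).
\end{equation}
Indeed, in this case $T_r=0$ and $\cP_{r+1}^{r+1}$ consists of the operators $\nu B_r$. We have $\delta(\nu B_r)=(D_y(\nu)+\nu a)B_r+\nu H_rB_{r-1}$. So $T_{r+1}$ corresponds to the largest space of rows that annihilate $H_r$ and is invariant under $\nu\mapsto D_y(\nu)+\nu a$. This space is the annihilator of all the matrices $\nabla_y^i(H_r)$, and those with $i<n$ suffice.

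We turn to complete sets. Let $\tau_k$ be the rank of the square matrix $(G_{ij})_{i,j\le k}$.

\medskip
{\bf Theorem 2.} {\it The following conditions are equivalent:

{\rm (i)} system \eqref{hyp} has a complete set of $x$-integrals;

{\rm (ii)} the infinite matrix $G$ has finite rank;

{\rm (iii)} $\tau_k=\tau_{k-1}$ for some $k\ge1$.

\noindent If they hold, then $\rank G=k_1+\dots+k_n$. In particular, the system is Darboux integrable if and only if each of the sequences $\tau_k$ and $\bar\tau_k$ has two equal consecutive terms.}

\medskip
For $n=1$, the first $k$ in (iii) is the first $k$ with $H_{k-1}=0$, and we recover the criterion of \cite{AK,AJ,SZh}. As in the scalar case, no bound on this $k$ is claimed. A different known criterion for systems is that the characteristic Lie ring is finite-dimensional \cite{ZMHS}. The advantage of $G$ is its simple behaviour under the formal adjoint, which we use in Theorem~3.

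\begin{proof}
By the Lemma and Theorem~1,
\[ \rank G=\sum_{k,j\ge0}\rho_{kj}=n+\sum_{k\ge1}(n-m_k). \]
This sum is finite exactly when (i) holds, and then it equals $n+\sum(k_i-1)$. Clearly (ii) implies (iii). Suppose that (iii) holds. Then $\rho_{ik}=\rho_{ki}=0$ for all $i\le k$. By \eqref{dim}, $\dim\cP_k^k-\dim\cP_k^{k+1}=\sum_{i\le k}\rho_{ik}=0$. So the chain $\cP_k^j$ is constant for $j\ge k$, and $\rho_{kj}=0$ for these $j$ as well. Theorem~1 gives $m_k=n$.
\end{proof}

In general, integrals along one characteristic say nothing about the other. For instance, $u_{xy}=yu_y+u$ has the $x$-integral $u_x-yu$, while $\bar H_i=i+1$ and so there are no $y$-integrals. The situation changes for \emph{Euler--Lagrange systems}. By this we mean that $g\,(u_{xy}-F)$ is the variational derivative of an analytic function $\mathcal L(x,y,u,u_x,u_y)$ for some invertible matrix $g(x,y,u,u_x,u_y)$. This class includes Toda lattices and two-dimensional sigma models with torsion and potential.

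\medskip
{\bf Theorem 3.} {\it For an Euler--Lagrange system, $\bar\rho_{jk}=\rho_{kj}$. Thus
\[ m_k=n-\sum_{j\ge1}\rho_{kj},\qquad \bar m_j=n-\sum_{k\ge1}\rho_{kj}. \]
If such a system has a complete set of $x$-integrals, then it is Darboux integrable, and the orders of its $x$- and $y$-integrals satisfy
\begin{equation}\label{sum}
k_1+\dots+k_n=\bar k_1+\dots+\bar k_n .
\end{equation}}

For $n=1$ this reflects the classical fact that the two Laplace sequences of a self-adjoint equation coincide. For systems, the Lagrangian was used in \cite{KL,StF} to turn integrals into symmetries along the same characteristic. To our knowledge, the passage to the other characteristic is new.

\begin{proof}
The linearization of a variational derivative is self-adjoint \cite[Theorem~5.92]{Olv}. On solutions this linearization equals $gL$, so $L^\dagger g^\top=gL$. The coefficients of $D_xD_y$ give $g^\top=g$. Hence $(L^{-1})^\dagger=gL^{-1}g^{-1}$, and by \eqref{res}
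\[ \langle P,Q\rangle=\res\left((PL^{-1}Q)^\dagger\right)=\res\left((Q^\dagger g)\,L^{-1}(g^{-1}P^\dagger)\right). \]
The map $Q\mapsto Q^\dagger g$ is a linear bijection from $\cQ_j$ onto the space $\bar\cP_j$ of row operators in $D_y$ of order at most $j$. Likewise, $P\mapsto g^{-1}P^\dagger$ is a linear bijection from $\cP_k$ onto $\bar\cQ_k$. So the pairing of $\cP_k$ with $\cQ_j$ and the pairing of $\bar\cP_j$ with $\bar\cQ_k$ have the same rank for all $k$ and $j$. Part (a) of the Lemma gives $\bar\rho_{jk}=\rho_{kj}$ and $\rank\bar G=\rank G$. It remains to apply Theorems~1 and~2 along both characteristics.
\end{proof}

Theorem~3 cannot be strengthened, in the following sense.

\medskip
{\bf Theorem 4.} {\it Let $n\ge1$.

{\rm (a)} Any two lists of $n$ positive integers that satisfy \eqref{sum} are the orders of the $x$- and $y$-integrals of some Darboux integrable $n$-component Euler--Lagrange system.

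{\rm (b)} For any $m,\bar m\in\{0,\dots,n-1\}$, some $n$-component Euler--Lagrange system has exactly $m$ essentially independent $x$-integrals and exactly $\bar m$ essentially independent $y$-integrals, all orders being allowed.}

\medskip
The construction in (a) is a matrix version of the description of integrable Moutard equations by isotropic curves, which goes back to Darboux \cite{Dar}.

\begin{proof}
We construct linear systems $L(u)=0$ with $L^\dagger=L$. Such a system has the Lagrangian $\frac12u^\top L(u)$, which is of first order up to total derivatives. The spaces $T_k$ are then defined over functions of $x$ and $y$, and we work with such coefficients.

(a) For $p\ge1$ take a real space with basis $e_0,\dots,e_{2p-2}$ and the symmetric form for which $(e_i,e_l)=(-1)^{i+p-1}$ if $i+l=2p-2$ and $(e_i,e_l)=0$ otherwise. Its signature is $(p,p-1)$. The shift $e_i\mapsto e_{i+1}$, where $e_{2p-1}=0$, is skew-symmetric. The span of $e_0,\dots,e_{p-2}$ is isotropic, and its orthogonal complement is spanned by $e_0,\dots,e_{p-1}$.

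Let $N$ be the common value of the sums in \eqref{sum}. The orthogonal sum of these spaces for $p=k_1,\dots,k_n$ is a space $W$ of signature $(N,N-n)$. It carries a nilpotent skew-symmetric operator $A$ and an isotropic subspace $I_0$ of dimension $N-n$ such that $AI_0\subset I_0^\perp$, $I_0\cap\ker A=0$ and
\begin{equation}\label{osc}
\dim\left(I_0^\perp+AI_0^\perp+\dots+A^kI_0^\perp\right)=N-n+\sum_i\min(k+1,k_i).
\end{equation}
The list $\bar k_i$ gives $\bar A$ and $\bar I_0$ in a space of the same signature. By Witt's theorem we can identify this space with $W$ so that the form pairs $I_0$ and $\bar I_0$ nondegenerately.

Put $I=e^{xA}I_0$, $\bar I=e^{y\bar A}\bar I_0$ and $V=(I+\bar I)^\perp$. For small $x$ and $y$ the space $V$ is $n$-dimensional and positive definite, and
\[ W=I\oplus V\oplus\bar I,\qquad I^\perp=I\oplus V,\qquad \bar I^\perp=V\oplus\bar I . \]
Let $s$ be a column whose $W$-valued entries $s^\alpha(x,y)$ form an analytic orthonormal basis of $V$. Since $I^\perp$ does not depend on $y$, there is a skew-symmetric matrix $a$ such that the entries of $\nabla_ys=s_y-as$ lie in $I$. Similarly, the entries of $\nabla_xs=s_x-bs$ lie in $\bar I$ for a skew-symmetric $b$.

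The entries of $\nabla_y\nabla_xs$ lie in $\bar I^\perp$, and those of $\nabla_x\nabla_ys$ lie in $I^\perp$. The two columns differ by a matrix multiple of $s$, so all their entries lie in $V$. Differentiating the relations $((\nabla_xs)^\alpha,s^\beta)=((\nabla_ys)^\alpha,s^\beta)=0$, we obtain
\[ \nabla_y\nabla_xs=Hs,\qquad \nabla_x\nabla_ys=H^\top s,\qquad H^{\alpha\beta}=-\left((\nabla_xs)^\alpha,(\nabla_ys)^\beta\right). \]
Thus $L=\nabla_y\circ\nabla_x-H$ annihilates $s$ and also equals $\nabla_x\circ\nabla_y-H^\top$. The latter operator is $L^\dagger$.

We claim that $T_k$ is the kernel of the map $P\mapsto P(s)$ on $\cP_k$. Since $\bar I$ does not depend on $x$, we have $P(s)\in\varphi(P)s+\bar I$. By \eqref{del}, $D_y(P(s))=(\delta P)(s)$ when $\varphi(P)=0$. So the kernel is a $\delta$-invariant subspace of $\cP_k^1$ and lies in $T_k$. Conversely, let $P\in T_k$. Then $P(s)$ and all its $y$-derivatives lie in $\bar I$. Writing $P(s)=e^{y\bar A}\sigma$, we get $(D_y+\bar A)^j\sigma\in\bar I_0$ for all $j$. As $D_y$ preserves $\bar I_0$ and commutes with $\bar A$, all $\bar A^j\sigma$ lie in $\bar I_0$. Since $\bar A$ is nilpotent and $\bar I_0\cap\ker\bar A=0$, we have $\sigma=0$. This proves the claim.

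The image $V_k$ of $\cP_k$ lies in $V\oplus\bar I$. The $x$-derivatives of sections of $I$ lie in $I\oplus V=I^\perp$. Hence $I\oplus V_k$ is spanned by the $x$-derivatives of order at most $k$ of sections of $I^\perp$. It is therefore the image under $e^{xA}$ of the space in \eqref{osc}. So
\[ \dim T_k=n(k+1)-\sum_i\min(k+1,k_i). \]
This gives $m_k=\dim T_k-\dim T_{k-1}=\#\{i:k_i\le k\}$. The same argument applies to $y$-integrals.

(b) Let $J$ be the $p\times p$ matrix with $1$ just above the diagonal, $-1$ just below it and zeros elsewhere. Let $e=(1,0,\dots,0)^\top$. The system
\begin{equation}\label{jac}
u_{xy}=Ju_y+ee^\top u
\end{equation}
is self-adjoint. The last $p-1$ components of $u_x-Ju$ are essentially independent $x$-integrals.

Suppose that \eqref{jac} has a $y$-integral, so that $\bar T_j\neq0$ for some $j$. The matrix $\bar G$ is constant, so $\bar T_j$ has a basis of operators with constant coefficients. On their complex span, $\bar\delta$ acts as a linear map and has an eigenvector $P$. Then $(D_x-\lambda)P=SL$, where $S\neq0$ is a row polynomial in $D_y$. Replace $D_x$, $D_y$ with variables $\xi$, $\eta$ and put $\xi=\lambda$. We find that $\det L(\lambda,\eta)=0$ for all $\eta$. On the other hand,
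\[ \det L(\xi,\eta)=\eta^{p-1}\left(\eta\Delta_p(\xi)-\Delta_{p-1}(\xi)\right), \]
where $\Delta_0=1$, $\Delta_1=\xi$ and $\Delta_i=\xi\Delta_{i-1}+\Delta_{i-2}$. By this recursion, $\Delta_p$ and $\Delta_{p-1}$ have no common root, which is a contradiction. So \eqref{jac} has no $y$-integrals. By Theorem~3 it has exactly $p-1$ essentially independent $x$-integrals.

For an uncoupled union of systems, $G$ is a direct sum, so the numbers of integrals add up. By symmetry we may assume $m\ge\bar m$. Take the union of system \eqref{jac} with $p=m-\bar m+1$, of $\bar m$ copies of $u_{xy}=0$, and of $n-m-1$ copies of $u_{xy}=u$. The last equation is \eqref{jac} with $p=1$ and has no integrals.
\end{proof}

For $p\ge2$, system \eqref{jac} has $\det\bar H_0=0$ but no $y$-integral of any order. So the necessary condition of \cite{St} is not sufficient, even for Euler--Lagrange systems.

We close with a nonlinear example to which the earlier invariants do not apply. The Lagrangian $v_x(u_y-ve^u)$ for two scalar unknowns $u$, $v$ gives
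\[ u_{xy}=ve^uu_x,\qquad v_{xy}=-ve^uv_x . \]
Here $b=0$ and
\[ H_0=e^u\begin{pmatrix}u_x\\-v_x\end{pmatrix}\begin{pmatrix}v&1\end{pmatrix},\qquad \bar H_0=e^u\begin{pmatrix}1\\v\end{pmatrix}\begin{pmatrix}-v_x&u_x\end{pmatrix}. \]
The first equation \eqref{cls} reads $D_x(H_0)=b_1H_0$ and has no solution, because the row $(v_x,0)$ is not proportional to $(v,1)$. Hence neither $H_1$ nor the generalized invariant $H_1H_0$ exists. Direct differentiation shows that
\[ v_{yy}-u_yv_y+ve^uv_y,\qquad u_{yy}-\tfrac12u_y^2-e^uv_y-\tfrac12v^2e^{2u} \]
are $y$-integrals. By the counterpart of \eqref{kal} there is no $y$-integral of order $1$, so $\bar k_1=\bar k_2=2$. Theorem~3 now guarantees a complete set of $x$-integrals with $k_1+k_2=4$. Since $u_xv_x$ is an $x$-integral, the orders must be $1$ and $3$. Indeed,
\[ \frac{u_{xxx}}{u_x}-\frac{3u_{xx}^2}{2u_x^2}-u_{xx}+\frac{u_x^2}{2}+\frac{v_{xx}}{v_x}\left(u_x-\frac{u_{xx}}{u_x}\right) \]
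is an $x$-integral. The only nonzero ranks with $k,j\ge1$ are $\rho_{11}=\rho_{21}=1$. The second of them lies off the diagonal, which is why a single sequence of invariants misses it.

\section*{Acknowledgments}
Besides the debts stated above, Definition~2 relies on two known ideas. One is to express Laplace invariants through determinants of mixed derivatives \cite{Dar} or, for matrices, through quasideterminants \cite{EGR}. The other is to replace the triangular decomposition of a matrix with its Bruhat decomposition when leading minors vanish.

\end{document}
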